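# A short proof of true-stress-true-strain monotonicity and stress bijectivity for a globally defined polyconvex energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Wu, Li, Zhang and Neff showed that the polyconvex energy
$$W_k(F)=\frac{\mu}{2k}\Bigl[\exp\bigl(k(\|F\|^2+3J^{-1}+J-7)\bigr)-1\Bigr],\qquad J=\det F,$$
satisfies true-stress-true-strain monotonicity (TSTS-M⁺⁺) exactly for $k\ge 1/(8\sqrt3)$, and has a bijective Cauchy stress exactly for $k\ge k_{\rm B}\approx0.0083$. We give a short, elementary proof of their main theorem and of both sharp thresholds, endpoints included. The stress is a positive multiple of a tensor that differs from $FF^{\mathsf T}$ by a multiple of the identity. With this tensor as the strain coordinate, the stress map preserves rays, so inverting it is a problem in one real variable. No spectral derivative formula, properness estimate, covering argument or invariance of domain is needed.

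**Keywords:** polyconvexity; TSTS-M⁺⁺; Cauchy stress; stress bijectivity; logarithmic strain

## 1. Introduction

The Hauptproblem of Truesdell (1956) asks which stored energies describe a reasonable elastic solid. One candidate restriction is the polyconvexity of Ball (1976), which requires $W(F)$ to be a convex function of $(F,\operatorname{Cof}F,\det F)$ and underlies the existence theory for minimizers.

Another, going back to Leblond (1992) and Jog and Patil (2013), concerns the Cauchy stress $\sigma=J^{-1}\mathrm D_FW(F)F^{\mathsf T}$. Write $V=\sqrt{FF^{\mathsf T}}$, $X=\log V$ and $\widehat\sigma(X)=\sigma(e^X)$. The condition TSTS-M⁺⁺ is
$$\langle \mathrm D\widehat\sigma(X).Z,\,Z\rangle>0\qquad\text{for all }X,Z\in\operatorname{Sym}(3),\ Z\ne0,\tag{1}$$
where $\langle\cdot,\cdot\rangle$ is the Frobenius inner product.

Neither restriction implies the other. Neff asked for an isotropic energy on all of $\mathrm{GL}^+(3)$ that satisfies both, has a bijective stress-stretch relation, and has positive infinitesimal moduli; see Wollner et al. (2026). Bai et al. (2026a) answered the question with $W_k$, and Xie et al. (2026) found another solution independently. Bai et al. (2026b) later constructed examples from Carroll's energy. Bai et al. (2026a, 2026b) obtain bijectivity by combining monotonicity and local invertibility with properness of the stress map.

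This note reproves the main theorem of Bai et al. (2026a) and its two companions.

**Theorem 1.** *For all $\mu,k>0$, the energy $W_k$ is $C^\infty$ on $\mathrm{GL}^+(3)$, objective, isotropic, polyconvex and strictly rank-one convex. Its stress vanishes at the identity, where the shear and bulk moduli are $\mu$ and $8\mu/3$. For $k\ge k_*:=1/(8\sqrt3)$, condition (1) holds and $V\mapsto\sigma(V)$ maps $\operatorname{Sym}^{++}(3)$ bijectively onto $\operatorname{Sym}(3)$.*

**Theorem 2.** *For $0<k<k_*$, condition (1) is violated at some $X\in\operatorname{Sym}(3)$.*

**Theorem 3.** *The polynomial $r(\ell)=4\ell^{11}+4\ell^{10}-81\ell^6-102\ell^5-81$ has exactly one positive root $\ell_{\rm B}$, and*
$$k_{\rm B}:=\frac{2\ell_{\rm B}^3(\ell_{\rm B}^5-9)}{3(\ell_{\rm B}^6+2\ell_{\rm B}^5-3)^2}$$
*lies in $(0,k_*)$. The map $V\mapsto\sigma(V)$ from $\operatorname{Sym}^{++}(3)$ to $\operatorname{Sym}(3)$ is*

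1. *a $C^\infty$ diffeomorphism for $k>k_{\rm B}$;*
2. *a homeomorphism whose inverse is not differentiable at $\sigma(\ell_{\rm B}\mathbb 1)$ for $k=k_{\rm B}$;*
3. *surjective but not injective for $0<k<k_{\rm B}$.*

*In particular, it is bijective and violates (1) for $k_{\rm B}\le k<k_*$.*

The new ingredient is the reduction of $\sigma=S$ to the scalar equation (9) on a ray. Surjectivity then follows from the intermediate value theorem, and Theorem 3 from the sign of one ordinary derivative. The closest precedent we know is Neff et al. (2024, Appendix A.4), where a neo-Hooke stress is inverted directly by means of its volumetric-isochoric split. The energy $W_k$ has no such additive split.

Several other ingredients are known, and are proved here for completeness. From Bai et al. (2026a) we keep the convex representative, the quadratic inequality behind $k_*$, the volume $J=\sqrt3$ in the counterexample, and the comparison with hydrostatic states by the arithmetic-geometric mean (AM–GM) inequality. Their Appendix C.6 already uses the quadratic inequality in tensor form for a related energy. Obtaining (1) by exponentiation goes back to Neff et al. (2015). Martin and Neff (2014, Section 3.1) use the integral formula for the derivative of the matrix exponential to prove its monotonicity.

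Section 2 factors the stress and records three rate identities. Sections 3, 4 and 5 prove Theorems 1, 2 and 3, and Section 6 compares the argument with the original one.

## 2. The Cauchy stress and its rate identities

Let $B=FF^{\mathsf T}=V^2=e^{2X}$. The changes of variable between $B$, $V$ and $X$ are $C^\infty$ diffeomorphisms, so we may work with $B\in\operatorname{Sym}^{++}(3)$ and $J=\sqrt{\det B}$. Put
$$q=\operatorname{tr}B+\frac3J+J-7,\qquad c(J)=\frac12\Bigl(\frac3J-J\Bigr),\qquad m=-Jc'(J)=\frac12\Bigl(\frac3J+J\Bigr)\ge\sqrt3 .$$
Then $W_k=\frac{\mu}{2k}(e^{kq}-1)$. Since $\mathrm D_F\|F\|^2=2F$ and $\mathrm D_FJ=JF^{-\mathsf T}$,
$$\sigma=\mu\,a\,T,\qquad a:=\frac{e^{kq}}{J}>0,\qquad T:=B-c(J)\mathbb 1.\tag{2}$$
Along any smooth curve of tensors $B$, write $\beta=\dot J/J$. Differentiating $\log\det B$, $T$ and $\log a$ gives
$$2\beta=\langle B^{-1},\dot B\rangle,\qquad \dot T=\dot B+m\beta\,\mathbb 1,\qquad \frac{\dot a}{a}=k\,(\operatorname{tr}\dot B-2c\beta)-\beta.\tag{3}$$
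We apply (3) to straight lines in $X$ in Section 3, and to rays in $T$ in Section 5.

## 3. Proof of Theorem 1: polyconvexity, monotonicity, and inversion

### 3.1. Polyconvexity and strict rank-one convexity

As a smooth function of $\operatorname{tr}B$ and $J>0$, the energy is smooth, objective and isotropic. The function $\mathcal Q(Y,j)=\|Y\|^2+3/j+j-7$ has a positive-definite Hessian on the convex set $\mathbb R^{3\times3}\times(0,\infty)$. So does $\mathcal W=\frac{\mu}{2k}(e^{k\mathcal Q}-1)$, whose Hessian is
$$\tfrac\mu2e^{k\mathcal Q}\bigl(\mathrm D^2\mathcal Q+k\,\mathrm D\mathcal Q\otimes \mathrm D\mathcal Q\bigr).$$
Extended by $+\infty$ for $j\le0$, the function $\mathcal W$ is convex, and $W_k(F)=\mathcal W(F,\det F)$ is polyconvex. Along a rank-one line the pair $(F,\det F)$ is affine and nonconstant, so $W_k$ has a positive second derivative there.

### 3.2. Linearization and TSTS-M⁺⁺

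Let $Z\in\operatorname{Sym}(3)\setminus\{0\}$, and differentiate $B(t)=e^{2(X+tZ)}$ at $t=0$. The fundamental theorem of calculus, applied to $u\mapsto e^{uM}e^{(1-u)N}$, gives Duhamel's formula
$$e^M-e^N=\int_0^1e^{uM}(M-N)e^{(1-u)N}\,\mathrm du .$$
Hence $\dot B=2\int_0^1B^uZB^{1-u}\,\mathrm du$, and cyclicity of the trace yields
$$\beta=\operatorname{tr}Z,\qquad \operatorname{tr}\dot B=2\langle B,Z\rangle,\qquad \langle\dot B,Z\rangle=2\int_0^1\bigl\|B^{u/2}ZB^{(1-u)/2}\bigr\|^2\,\mathrm du>0.\tag{4}$$
With $\alpha=\langle T,Z\rangle=\langle B,Z\rangle-c\beta$, the last identity in (3) becomes $\dot a/a=2k\alpha-\beta$. Therefore
$$\mathrm D\widehat\sigma(X).Z=\mu a\bigl[\dot B+m\beta\,\mathbb 1+(2k\alpha-\beta)T\bigr].\tag{5}$$

At $X=0$ we have $T=0$, $a=1$, $m=2$ and $\dot B=2Z$. Thus $\widehat\sigma(0)=0$ and
$$\mathrm D\widehat\sigma(0).Z=2\mu Z+2\mu(\operatorname{tr}Z)\mathbb 1=2\mu\operatorname{dev}Z+\tfrac{8\mu}{3}(\operatorname{tr}Z)\mathbb 1,\tag{6}$$
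which gives the stated moduli.

For general $X$, pairing (5) with $Z$ gives
$$\frac{\langle \mathrm D\widehat\sigma(X).Z,Z\rangle}{\mu a}=\langle\dot B,Z\rangle+\bigl(2k\alpha^2-\alpha\beta+m\beta^2\bigr).\tag{7}$$
The first term is positive by (4). The quadratic form in parentheses has discriminant $1-8km\le1-8\sqrt3\,k$, so it is nonnegative for $k\ge k_*$. This proves (1). Injectivity follows, because $t\mapsto\langle\widehat\sigma(X+tZ),Z\rangle$ is strictly increasing and hence $\widehat\sigma(X+Z)\ne\widehat\sigma(X)$.

### 3.3. Inversion along rays

**Lemma.** *The map $B\mapsto T$ is a $C^\infty$ diffeomorphism from $\operatorname{Sym}^{++}(3)$ onto $\operatorname{Sym}(3)$.*

*Proof.* The preimages of $T$ are the positive-definite tensors $B=T+c(J)\mathbb 1$ for which $J>0$ solves
$$\det\bigl(T+c(J)\mathbb 1\bigr)-J^2=0.\tag{8}$$
The function $c$ decreases from $+\infty$ to $-\infty$, so positive definiteness means $0<J<J_0$, where $c(J_0)=-\lambda_{\min}(T)$. On this interval the determinant is a product of three positive decreasing factors. The left side of (8) therefore has negative derivative, and it runs from $+\infty$ to $-J_0^2$. It has exactly one root, which is smooth in $T$ by the implicit function theorem. ∎

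We may thus use $T$ as the strain coordinate and regard $a=a(T)$ as a smooth function on $\operatorname{Sym}(3)$. Let $S\in\operatorname{Sym}(3)$. By (2), the equation $\sigma=S$ holds if and only if $T=tS$ for some $t>0$ with
$$f_S(t):=\mu\,t\,a(tS)=1.\tag{9}$$
Indeed, given a solution $T$, take $t=1/(\mu a(T))$. Conversely, the stress at $T=tS$ is $f_S(t)S$.

Since $q>J-7$ and $e^{kJ}>kJ$, we have $a>ke^{-7k}$ everywhere. So $f_S(0)=0$ and $f_S(t)\to\infty$ as $t\to\infty$, and (9) has a root. The stress map is therefore surjective for every $k>0$. This finishes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2: sharpness of the monotonicity threshold

For $\varepsilon>0$ take
$$B=\operatorname{diag}(\varepsilon,\ \varepsilon,\ 3\varepsilon^{-2}),\qquad Z=\operatorname{diag}(4k,\ 0,\ \varepsilon^2/3).$$
Then $J=m=\sqrt3$, $c=0$, $T=B$ and $\dot B=2BZ$, so that
$$\alpha=1+4k\varepsilon,\qquad \beta=4k+\tfrac13\varepsilon^2,\qquad \langle\dot B,Z\rangle=32k^2\varepsilon+\tfrac23\varepsilon^2 .$$
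As $\varepsilon\to0$, the right side of (7) tends to $2k(8\sqrt3\,k-1)$. For $k<k_*$ this limit is negative, so (1) fails for all small $\varepsilon>0$. ∎

## 5. Proof of Theorem 3: sharpness of the bijectivity threshold

### 5.1. The slope along a ray

Let $T=tS$ with $t>0$, and let a dot now denote $t\,\mathrm d/\mathrm dt$. Then $\dot T=T=B-c\mathbb 1$. With $I=\operatorname{tr}B$ and $R=\operatorname{tr}B^{-1}$, the first two identities in (3) give
$$\dot B=B-(c+m\beta)\mathbb 1,\qquad 2\beta=3-(c+m\beta)R,\qquad\text{so}\qquad \beta=\frac{3-cR}{2+mR}.$$
Put $w=3m+2c=\frac12(15/J+J)>0$. The third identity gives
$$f_S'(t)=\mu a\,E(B),\qquad E(B):=1+\frac{\dot a}{a}=1+k(I-3c)-(1+kw)\frac{3-cR}{2+mR}.\tag{10}$$
At fixed $J$, this expression increases strictly with both $I$ and $R$, since
$$\partial_IE=k>0,\qquad \partial_RE=\frac{(1+kw)\,w}{(2+mR)^2}>0 .$$
Set $\ell=J^{1/3}$. By AM–GM, $I\ge3\ell^2$ and $R\ge3\ell^{-2}$, with equality only for $B=\ell^2\mathbb 1$. Hence
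$$E(B)\ge E(\ell^2\mathbb 1),\quad\text{with equality only for }B=\ell^2\mathbb 1.\tag{11}$$

### 5.2. Hydrostatic states

Write $n=\ell^6+2\ell^5-3$ and $d=3\ell^6+4\ell^5+9$. At $B=\ell^2\mathbb 1$, the first identity in (3) reads $\operatorname{tr}\dot B=2\ell^2\beta$. Moreover,
$$\ell^2-c=\frac{n}{2\ell^3},\qquad \beta=\frac{3(\ell^2-c)}{2\ell^2+3m}=\frac{3n}{d}.$$
Consequently,
$$E(\ell^2\mathbb 1)=1-\beta+2k(\ell^2-c)\beta=\frac{3kn^2-2\ell^3(\ell^5-9)}{\ell^3d}.\tag{12}$$
This is positive for $\ell\le1$. For $\ell>1$ we have $n>0$, and (12) has the sign of $k-\theta(\ell)$, where
$$\theta(\ell)=\frac{2\ell^3(\ell^5-9)}{3n^2},\qquad \theta'(\ell)=-\frac{2\ell^2\,r(\ell)}{3n^3}.$$
The function $\ell^{-10}r(\ell)=4\ell+4-81\ell^{-4}-102\ell^{-5}-81\ell^{-10}$ increases strictly on $(0,\infty)$, is negative at $1$, and tends to $+\infty$. So $r$ has exactly one positive root $\ell_{\rm B}>1$, and this root is the unique maximizer of $\theta$ on $(1,\infty)$. The maximum is $k_{\rm B}\ge\theta(2)>0$.

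By (11), $E>0$ everywhere if $k>k_{\rm B}$, and everywhere except at $\ell_{\rm B}^2\mathbb 1$ if $k=k_{\rm B}$. For every $k$, the value $E(\ell_{\rm B}^2\mathbb 1)$ has the sign of $k-k_{\rm B}$. At this critical state $T=t_{\rm B}\mathbb 1$, with $t_{\rm B}=n(\ell_{\rm B})/(2\ell_{\rm B}^3)>0$.

### 5.3. The three regimes

Let $k\ge k_{\rm B}$. The equation $tS=t_{\rm B}\mathbb 1$ holds for at most one $t$, so by (10) we have $f_S'>0$ except possibly at one point. Thus $f_S$ increases strictly, and (9) has a unique root $t(S)$. The stress map is bijective, and in the coordinate $T$ its inverse is
$$G(S)=t(S)\,S.$$
If $0<t_-<t(S)<t_+$, then $f_S(t_-)<1<f_S(t_+)$. These inequalities persist under small changes of $S$, so $t(S)$ is continuous and the stress map is a homeomorphism. For $k>k_{\rm B}$ we have $f_S'>0$ throughout, and $t(S)$ is $C^\infty$ by the implicit function theorem.

The remaining claims concern the ray $T=t\mathbb 1$, on which $\sigma=h(t)\mathbb 1$ with $h=f_{\mathbb 1}$. Here $h'(0)=\mu>0$, and $h'(t_{\rm B})$ has the sign of $k-k_{\rm B}$.

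If $k<k_{\rm B}$, the continuous function $h$ is not monotone, hence not injective. The stress map is then not injective either, although it is surjective by Section 3.3.

If $k=k_{\rm B}$, then $h'(t_{\rm B})=0$. Were $G$ differentiable at $h(t_{\rm B})\mathbb 1$, differentiating $G(h(t)\mathbb 1)=t\mathbb 1$ at $t_{\rm B}$ would give $0=\mathbb 1$. So the inverse is not differentiable at the critical stress.

Finally, $h'(t_{\rm B})=0$ shows that the stress derivative has a kernel when $k=k_{\rm B}$, which rules out (1). Theorem 1 therefore gives $k_{\rm B}<k_*$, and Theorem 2 gives the last assertion of Theorem 3. ∎

## 6. Scope of the simplification

The table lists the steps of Bai et al. (2026a) that have been replaced.

| Step | Original proof | Present proof |
|---|---|---|
| Full tensor inequality in Theorem 1 | Spectral derivative decomposition, with noncoaxial moduli and repeated-stretch limits | One identity, (7), for all $X$ and $Z$ |
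| Surjectivity in Theorem 1 | Properness from convexity and logarithmic bounds, then local inversion and an open-and-closed argument | Intermediate value theorem for (8) and (9) |
| Value of $k_{\rm B}$ | Determinant lemma, Sherman–Morrison inversion and a sign distinction before AM–GM | The slope (10), monotone in $I$ and $R$ at every state |
| Inversion for $k>k_{\rm B}$ | Covering theory | Uniqueness of the root of (9) |
| Inversion for $k=k_{\rm B}$ | Local normal form, Schur complement, invariance of domain and covering theory | The same uniqueness argument |

The Lemma uses the fact that $T-B$ is a multiple of the identity, which reflects the absence of $\operatorname{Cof}F$ from the energy. The properness method does not need this structure and applies more widely. The annulus and membrane problems in the appendices of Bai et al. (2026a) are not treated here.

## 7. Conclusions

The monotonicity and inversion properties of $W_k$ follow from the factorization $\sigma=\mu aT$ and the rate identities (3). Along straight lines in $\log V$ they give a binary quadratic form, whose discriminant determines $k_*$. Along rays in $T$ they give a scalar equation that is solvable for every $k>0$, and uniquely solvable for all stresses exactly when $k\ge k_{\rm B}$. In that range, the stretch belonging to a prescribed stress can be computed from the two nested monotone scalar equations (8) and (9).
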